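\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[unicode=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Tr{\textup{Tr}}
\def\Diag{\textup{Diag}}
\def\Image{\textup{Im}}

\begin{document}
\title[Matrix extension criteria for Hermite rings]{A short proof of the matrix extension criteria for Hermite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\u{a}lug\u{a}reanu, Pop and Vasiu proved that a commutative Hermite ring is an elementary divisor ring iff it satisfies any one of nine conditions on extensions of $2\times 2$ matrices, equations, units and projective modules. We derive their theorem from two short computations with the bilinear form of a $2\times 2$ matrix. The first shows that extendable matrices over a Hermite ring are simply extendable. The second shows that, over any ring, a unimodular triangular matrix is extendable iff its off-diagonal entry lies in a certain group of units. No stable range theory is needed, and the additional sufficient condition in the theorem no longer requires the ring to be a domain. We also recover the applications to Lorenzini's problems.
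\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Throughout, $R$ is a commutative ring with $1$, $U(R)$ is its unit group, and $\mathbb M_2(R)$ is the ring of $2\times 2$ matrices over it. A tuple or a matrix is \textsl{unimodular} if its entries generate the unit ideal. The unimodular $n$-tuples and $2\times 2$ matrices form the sets $Um(R^n)$ and $Um(\mathbb M_2(R))$. The adjugate of $A\in\mathbb M_2(R)$ is written $A^*$, so $AA^*=\det(A)I_2$. Matrices $A$ and $B$ are \textsl{equivalent} if $B=MAN$ with $M$ and $N$ invertible. Congruences of matrices are entrywise, `modulo $a$' means `modulo $Ra$', and `iff' stands for `if and only if'.

The ring $R$ is a \textsl{Hermite ring} if every pair in $R^2$ is a scalar multiple of a unimodular pair. A rectangular matrix \textsl{admits diagonal reduction} if it is equivalent to a diagonal matrix in which each diagonal entry divides the next. If all matrices over $R$ do so, then $R$ is an \textsl{elementary divisor ring} (\textsl{EDR}). C\u{a}lug\u{a}reanu, Pop and Vasiu \cite{CPV} singled out the EDRs among Hermite rings by means of the following notions.

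\begin{definition}\label{def1}
A matrix in $\mathbb M_2(R)$ is extendable if it is the upper left block of a matrix in $SL_3(R)$. It is simply extendable if the latter matrix can be taken with $(3,3)$ entry $0$. The ring $R$ is called:

\medskip\textbf{(1)} an $E_2$ (resp.\ $SE_2$) ring if all matrices in $Um(\mathbb M_2(R))$ are extendable (resp.\ simply extendable), and an $E_2^{\triangle}$ (resp.\ $SE_2^{\triangle}$) ring if the upper triangular ones are;

\smallskip\textbf{(2)} a $\Pi_2$ ring if the matrices of determinant $0$ in $Um(\mathbb M_2(R))$ are extendable;

\smallskip\textbf{(3)} a $Z_2$ ring if every $A\in Um(\mathbb M_2(R))$ is congruent modulo $\det(A)$ to a unimodular matrix of determinant $0$.
\end{definition}

\begin{definition}\label{def2}
The ring $R$ is called:

\medskip\textbf{(1)} a $U_2$ ring if the product map $U(R/Rac)\times U(R/Rbc)\to U(R/Rc)$ is onto whenever $(a,b)\in Um(R^2)$ and $c\in R$;

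\smallskip\textbf{(2)} a $V_2$ ring if for every $(a,b,c)\in Um(R^3)$ there are $x,y,z,w\in R$ with $xw=yz$ and $(1-ax)(1-cw)=y(b+acz)$;

\smallskip\textbf{(3)} a $WV_2$ ring if for every $(a,b,c)\in Um(R^3)$ there are $x,y,z_1,z_2,w,a',a'',c',c''$ in $R$ such that $(a,a'a''),(c,c'c'')\in Um(R^2)$ and the matrix
\begin{equation}\label{EQ1}
\begin{bmatrix} a''-ax & a'c'b+az_1+cz_2\\ y & c''-cw\end{bmatrix}
\end{equation}
is unimodular of determinant $0$;

\smallskip\textbf{(4)} a $W_2$ ring if, whenever $(a,b)\in Um(R^2)$ and $c\in R$, the image of $U(R/Rabc)$ in $U(R/Ra)\times U(R/Rb)$ is the product of its two projections.
\end{definition}

Our aim is a short proof of the main theorem of \cite{CPV}, which is Thm.\ 1.13 there. It is given in Subsection \ref{S41}.

\begin{theorem}\label{TH1}
The following ten statements on a Hermite ring $R$ are equivalent:

\medskip\textbf{(1)} $R$ is an EDR.

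\smallskip\textbf{(2)} $R$ is an $SE_2$ ring (equivalently, an $SE_2^{\triangle}$ ring).

\smallskip\textbf{(3)} $R$ is both a $\Pi_2$ and a $Z_2$ ring.

\smallskip\textbf{(4)} $R$ is an $E_2$ ring.

\smallskip\textbf{(5)} $R$ is both a $\Pi_2$ and a $V_2$ ring.

\smallskip\textbf{(6)} $R$ is both a $\Pi_2$ and a $WV_2$ ring.

\smallskip\textbf{(7)} $R$ is a $U_2$ ring.

\smallskip\textbf{(8)} Whenever $(a,b),(c,d)\in Um(R^2)$, some element of $d+Rc$ is a product $d_1d_2$ with $(a,d_1),(b,d_2)\in Um(R^2)$.

\smallskip\textbf{(9)} The conclusion of (8) holds whenever $a,d\in R$, $b=1-a$ and $c\in 1+Rd$.

\smallskip\textbf{(10)} All the quotients $R/Ra$ with $a\in R$ are $\Pi_2$ rings (equivalently, over each of them the projective modules of rank $1$ with two generators are free).

\medskip\noindent All ten hold if:

\medskip\textbf{(11)} $R$ is a $W_2$ ring.
\end{theorem}

In \cite{CPV}, statement (11) also requires $R$ to be a domain. The proof of Theorem \ref{TH1} rests on two criteria, proved in Section \ref{S3}.

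\begin{criterion}\label{CR1}
Over a Hermite ring, every extendable matrix is simply extendable.
\end{criterion}

For $(a,c)\in R^2$ we put
$$G(a,c):=U\bigl(R/(Ra+Rc)\bigr),$$
and we let $H(a,c)$ be the image of the product homomorphism
$$U(R/Ra)\times U(R/Rc)\to G(a,c).$$
Thus $H(a,c)$ is the subgroup of classes of products $uv$, with $u$ a unit modulo $a$ and $v$ a unit modulo $c$. An element $b\in R$ defines a class $\bar b\in G(a,c)$ iff $(a,b,c)\in Um(R^3)$.

\begin{criterion}\label{CR2}
Let $R$ be any ring and let $(a,b,c)\in Um(R^3)$. Then $\begin{bmatrix} a&b\\ 0&c\end{bmatrix}$ is extendable iff $\bar b\in H(a,c)$.
\end{criterion}

The applications in \cite{CPV} concern two classes of rings due to Lorenzini \cite{lor}. In a $J_{2,1}$ \textsl{ring}, every solvable equation $ax+by+cz+dw=\alpha$ has a solution with any prescribed value of $xw-yz$. In an $(SU)_2$ \textsl{ring}, for every $A\in\mathbb M_2(R)$ there is $M\in GL_2(R)$ with $MA$ symmetric. Rings of either class are Hermite rings (\cite{lor}, Props.\ 4.11 and 3.1). Subsection \ref{S42} recovers the following from \cite{CPV}, Cor.\ 1.16, Cor.\ 1.18(2) and Thm.\ 1.17(2).

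\begin{corollary}\label{C1}
The ring $R$ is an EDR in each of the following cases:

\medskip\textbf{(1)} $R$ is a $J_{2,1}$ ring, and it is a $\Pi_2$ ring or a domain.

\smallskip\textbf{(2)} $R$ is an $(SU)_2$ ring, and for all $a\in R$ the self-dual projective $R/Ra$-modules of rank $1$ with two generators are free.

\smallskip\textbf{(3)} $R$ is an $(SU)_2$ ring in which every element is a square.
\end{corollary}

\subsection{Earlier work and plan of the paper}\label{S11}

The manuscript \cite{CPV} was later revised and split. Most of Theorem \ref{TH1} reappears in \cite{CPV3}, Thms.\ 1.2 and 1.12, which draw on \cite{CPV1} and \cite{CPV2}. Forms of $(1)\Leftrightarrow(8)$ go back to Shchedryk \cite{shc} for domains and to Roitman (\cite{roi}, Thm.\ 9) for Hermite rings. A recent preprint of H\"agg and M\"ortberg \cite{HM} constructs a B\'ezout domain that is not an EDR, and over it all eleven statements fail.

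The present proof is simpler than those of \cite{CPV} and its sequels in three respects.

\smallskip\textbf{(i)} Those proofs invoke the fact that Hermite rings have stable range at most $2$ (\cite{MM}, Prop.\ 8), both for Criterion \ref{CR1} and for passing to quotients. Here each of these steps consists of extracting a common factor.

\smallskip\textbf{(ii)} In \cite{CPV} and \cite{CPV3}, the $U_2$ property is reached by way of lifting determinants and factoring an auxiliary matrix, and in \cite{CPV} the way back needs a second auxiliary matrix. Here both directions are read off from Criterion \ref{CR2}. That criterion also shows that every $E_2^{\triangle}$ ring is a $U_2$ ring, without the $\Pi_2$ or domain hypothesis of \cite{CPV3}, Thm.\ 1.10(2) and (3).

\smallskip\textbf{(iii)} The implication from (11) becomes one application of the definition. The treatment of least common multiples and nilpotent ideals in \cite{CPV}, Subsect.\ 4.6 disappears, together with the domain hypothesis.

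\smallskip
The closest precedent for both criteria is \cite{roi}, Prop.\ 7. It says that over a Hermite ring the matrix of Criterion \ref{CR2} is equivalent to a diagonal one iff some element of $b+Rc$ is a product $uv$ with $(a,u),(c,v)\in Um(R^2)$. Its proof also divides a row by a common factor. Criterion \ref{CR2} is a symmetric version for arbitrary rings, stated as membership in a group. This group is the kernel of the connecting map in Milnor's Mayer--Vietoris sequence for units and Picard groups (see \cite{bas}, Ch.\ IX, Sect.\ 5), although we do not use that sequence. Criterion \ref{CR1} is a case of \cite{CPV1}, Thm.\ 1.6, and only its proof is new here. The two lemmas of Section \ref{S2} are known (see \cite{roi}, Lem.\ 4 and \cite{CPV1}, Thms.\ 1.4 and 4.3), and we reprove them. Step 3 and the implication $(9)\Rightarrow(8)$ in Subsection \ref{S41} adapt computations of \cite{CPV}.

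Section \ref{S2} collects standard facts, Section \ref{S3} proves the two criteria, and Section \ref{S4} proves Theorem \ref{TH1} and Corollary \ref{C1}. Beyond basic commutative algebra, the only result quoted in the proof of Theorem \ref{TH1} is Kaplansky's reduction to matrices of size at most $2\times 2$. Section \ref{S5} is an independent complement on lifting determinants.

\section{Terminology and standard properties}\label{S2}

Over any ring, a unimodular pair is the first row of a matrix in $SL_2(R)$, and also the first column of one.

\subsection{On Hermite rings}\label{S21}

A Hermite ring $R$ has the following properties.

\smallskip\textbf{(a)} Every ideal $Ra+Rb$ is principal. Indeed, it equals $Rg$ if $(a,b)$ is $g$ times a unimodular pair.

\smallskip\textbf{(b)} Every tuple, hence every matrix, is a scalar multiple of a unimodular one. This follows by induction on the length: if $v$ is a unimodular tuple and $(g,a)=h(p,q)$ with $(p,q)\in Um(R^2)$, then $(gv,a)=h(pv,q)$ and $(pv,q)$ is unimodular.

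\smallskip\textbf{(c)} Every $A\in\mathbb M_2(R)$ is equivalent to an upper triangular matrix. Indeed, the first column of $A$ is a multiple of the first column of some $M\in SL_2(R)$, and then $M^{-1}A$ is upper triangular.

\smallskip\textbf{(d)} If all matrices in $\mathbb M_2(R)$ admit diagonal reduction, then $R$ is an EDR. This is Kaplansky's theorem that a ring is an EDR as soon as its $1\times 2$, $2\times 1$ and $2\times 2$ matrices admit diagonal reduction (\cite{kap}, Thm.\ 5.1). The first two sizes are covered by the Hermite property.

\subsection{On matrices that represent $1$}\label{S22}

We say that $A\in\mathbb M_2(R)$ \textsl{represents} $r\in R$ if $eAs=r$ for some row $e=[e_1\;e_2]$ and some column $s=[s_1\;s_2]^T$. Equivalent matrices represent the same elements, and a matrix that represents a unit represents $1$.

\begin{lemma}\label{L1}
Let $A\in\mathbb M_2(R)$ and $\delta:=\det(A)$.

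\medskip\textbf{(1)} The matrix $A$ is extendable iff it represents $1$ modulo $\delta$.

\smallskip\textbf{(2)} The matrix $A$ is simply extendable iff it represents $1$, and this holds iff it is equivalent to $\Diag(1,\delta)$.
\end{lemma}

\begin{proof}
Part (1) and the first half of part (2) follow from the expansion
$$\det\begin{bmatrix} a&b&e_2\\ c&d&-e_1\\ -s_2&s_1&v\end{bmatrix}=eAs+v\delta,\qquad\text{where } A=\begin{bmatrix}a&b\\ c&d\end{bmatrix}.$$
If $eAs=1$, then $e$ is the first row of some $M\in SL_2(R)$ and $s$ is the first column of some $N\in SL_2(R)$. The $(1,1)$ entry of $MAN$ is $1$, so elementary operations turn $MAN$ into $\Diag(1,\delta)$. Conversely, $\Diag(1,\delta)$ represents $1$.
\end{proof}

In particular, both kinds of extendability are invariant under equivalence. Also, $R$ is a $\Pi_2$ ring iff all its unimodular $2\times 2$ matrices of determinant $0$ represent $1$.

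\subsection{On projective modules}\label{S23}

In Theorem \ref{TH1}, the next lemma serves only for the parenthetical part of (10).

\begin{lemma}\label{L2}
If $A\in Um(\mathbb M_2(R))$ has determinant $0$, then its image $\Image(A)$ is a direct summand of $R^2$ of rank $1$, and it is free iff $A$ represents $1$. Up to isomorphism, every projective module of rank $1$ with two generators is such an image. Hence $R$ is a $\Pi_2$ ring iff all these modules are free.
\end{lemma}

\begin{proof}
Locally $A$ has a unit entry, so it is locally equivalent to $\Diag(1,0)$. Its cokernel is thus finitely presented and locally free of rank $1$, hence projective, and $\Image(A)$ is a direct summand of rank $1$. If $A$ represents $1$, then $\Image(A)\cong R$ by Lemma \ref{L1}(2). If $As$ is a basis of $\Image(A)$, then the linear form $As\mapsto 1$ extends to $R^2$, which gives a row $e$ with $eAs=1$.

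A projective module of rank $1$ with two generators is isomorphic to the image of an idempotent in $\mathbb M_2(R)$. This idempotent is locally similar to $\Diag(1,0)$, so it is unimodular of determinant $0$.
\end{proof}

\section{Two criteria on extending $2\times 2$ matrices}\label{S3}

\subsection{Proof of Criterion \ref{CR1}}

Let $A$ be extendable, so that $eAs+v\det(A)=1$ for some $e$, $s$ and $v$. As $R$ is a Hermite ring, $e=ge_0$ with $g\in R$ and $e_0$ a unimodular row. Choose a column $p$ with $e_0p=1$. Then
$$e_0A\,(gs+vA^*p)=eAs+v\det(A)=1,$$
so $A$ is simply extendable by Lemma \ref{L1}(2).\qed

\subsection{Proof of Criterion \ref{CR2}}

We take $e=[v\;y]$ and $s=[x\;u]^T$ in Lemma \ref{L1}(1). It says that the matrix is extendable iff there are $x,y,u,v\in R$ with
\begin{equation}\label{EQ2}
avx+buv+cuy\equiv 1\pmod{ac}.
\end{equation}

If (\ref{EQ2}) holds, then $u$ is a unit modulo $a$, $v$ is a unit modulo $c$, and $buv\equiv 1$ modulo $Ra+Rc$. So $\bar b^{-1}$, and with it $\bar b$, lies in $H(a,c)$.

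Conversely, if $\bar b^{-1}\in H(a,c)$, then $ap+buv+cq=1$ for some $p,q,u,v\in R$ with $u$ a unit modulo $a$ and $v$ a unit modulo $c$. Choose $x$ and $y$ with $vx\equiv p\pmod c$ and $uy\equiv q\pmod a$. Then (\ref{EQ2}) holds.\qed

\section{The proofs of the main theorem and of its applications}\label{S4}

\subsection{Proof of Theorem \ref{TH1}}\label{S41}

We add one more statement to the list:

\medskip\textbf{(0)} $H(a,c)=G(a,c)$ for all $(a,c)\in R^2$.

\medskip\noindent The letters (a) to (d) refer to Subsection \ref{S21}, and Lemma \ref{L1} is used freely.

\medskip\noindent\textbf{Step 1: $(1)\Leftrightarrow(2)\Leftrightarrow(4)\Leftrightarrow(0)$.}
The first entry of a diagonal reduction of a unimodular matrix is a unit, so $(1)\Rightarrow(2)$. If (2) holds, then by (b) every matrix in $\mathbb M_2(R)$ is equivalent to some $g\,\Diag(1,\delta)$, and (d) gives (1). By Criterion \ref{CR1} and (c), the properties $SE_2$, $SE_2^{\triangle}$, $E_2$ and $E_2^{\triangle}$ of $R$ coincide. By Criterion \ref{CR2}, the last of them is (0).

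\medskip\noindent\textbf{Step 2: $(2)\Rightarrow(3)\Rightarrow(4)$ and $(2)\Rightarrow(10)\Rightarrow(4)$.}
Let $A\in Um(\mathbb M_2(R))$ and $\delta:=\det(A)$. If (2) holds, then $R$ is a $\Pi_2$ ring and $A=M\,\Diag(1,\delta)N$ with $M,N\in GL_2(R)$. The matrix $M\,\Diag(1,0)N$ is unimodular, has determinant $0$ and is congruent to $A$ modulo $\delta$. So (3) holds.

If (3) holds, then $A$ is congruent modulo $\delta$ to a matrix that represents $1$. If (10) holds, then the reduction of $A$ modulo $\delta$ represents $1$, being unimodular of determinant $0$. In both cases $A$ is extendable, which is (4).

Assume (2) again. By (b), a matrix $\bar B\in Um(\mathbb M_2(R/Ra))$ lifts to some $gB$ with $B\in Um(\mathbb M_2(R))$. Then $g$ is a unit modulo $a$, and $gB$ represents $g$. So $\bar B$ represents $1$, and (10) holds. The two forms of (10) agree by Lemma \ref{L2}.

\medskip\noindent\textbf{Step 3: $(2)\Rightarrow(5)\Rightarrow(6)\Rightarrow(0)$.}
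Let $(a,b,c)\in Um(R^3)$. If (2) holds, choose $e$ and $s$ with $e\left[\begin{smallmatrix}a&b\\ 0&c\end{smallmatrix}\right]s=1$. Then $(x,y,z,w):=(e_1s_1,e_1s_2,e_2s_1,e_2s_2)$ satisfies
\begin{equation}\label{EQ3}
ax+by+cw=1\quad\text{and}\quad xw=yz.
\end{equation}
Hence $(1-ax)(1-cw)=by+acxw=y(b+acz)$, and (5) holds.

Given (5), take $x,y,z,w$ as in Definition \ref{def2}(2), and put $a'=a''=c'=c''=1$ and $(z_1,z_2)=(cz,0)$. The matrix (\ref{EQ1}) then has determinant $0$. It is unimodular because $(1-ax)+ax(1-cw)+aczy=1$. So (6) holds.

Given (6), the matrix (\ref{EQ1}) is equivalent to $\Diag(1,0)$, so it is a product $[u\;m]^T[n\;v]$ of a column and a row. Its diagonal entries $un=a''-ax$ and $mv=c''-cw$ show that $u$ is a unit modulo $a$ and $v$ is a unit modulo $c$. Its $(1,2)$ entry gives $a'c'b\equiv uv$ modulo $Ra+Rc$. The classes of $a'c'$ and $uv$ lie in the group $H(a,c)$, so $\bar b$ does too. This is (0).

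\medskip\noindent\textbf{Step 4: $(0)\Leftrightarrow(7)\Leftrightarrow(8)\Leftrightarrow(9)$.}
If $(a,b)\in Um(R^2)$, then $Rac+Rbc=Rc$, so (7) asserts that $H(ac,bc)=G(ac,bc)$ for all such $(a,b)$ and all $c$. In a Hermite ring every pair has the form $(ac,bc)$ with $(a,b)\in Um(R^2)$. Thus $(0)\Leftrightarrow(7)$.

Written out, (7) is statement (8) with the extra demand that $d_1$ and $d_2$ be units modulo $c$. This demand is automatic, as $d_1d_2\equiv d\pmod c$. Thus $(7)\Leftrightarrow(8)$.

Statement (9) is a special case of (8). Conversely, if $aa'+bb'=cc'+dd'=1$, then (9) applied to $(aa',bb',cc',d)$ yields (8) for $(a,b,c,d)$.

\medskip\noindent\textbf{Step 5: $(11)\Rightarrow(8)$.}
Let $(a,b),(c,d)\in Um(R^2)$. By (a) we can write $Ra+Rc=Ra_1$ and $Rb+Rc=Rb_1$. Then $(a_1,b_1)\in Um(R^2)$, so $c\in Ra_1\cap Rb_1=Ra_1b_1$. The $W_2$ property therefore gives a unit $u$ modulo $c$ with
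$$u\equiv d\pmod{a_1}\quad\text{and}\quad u\equiv 1\pmod{b_1}.$$
Let $u'$ be an inverse of $u$ modulo $c$. Then $du'\in 1+Ra+Rc$ and $u\in 1+Rb+Rc$. So $du'$ and $u$ are congruent modulo $c$ to elements $d_1\in 1+Ra$ and $d_2\in 1+Rb$, respectively. We have $d_1d_2\in d+Rc$ and $(a,d_1),(b,d_2)\in Um(R^2)$, which proves (8).\qed

\subsection{Proof of Corollary \ref{C1}}\label{S42}

In each case $R$ is a Hermite ring, so it is enough to verify one of the statements (0) to (10).

\smallskip\textbf{(1)} Over a $J_{2,1}$ ring, the system (\ref{EQ3}) is solvable for every $(a,b,c)\in Um(R^3)$, so $R$ is a $V_2$ ring. A Hermite domain is a $\Pi_2$ ring by (c) and Criterion \ref{CR2}, since $H(a,c)=G(a,c)$ when $a=0$ or $c=0$. Thus statement (5) holds.

\smallskip\textbf{(2)} Every matrix in $Um(\mathbb M_2(R))$ is equivalent to a symmetric one $A$. Let $\bar A$ be the reduction of $A$ over $S:=R/R\det(A)$, and let $L:=\Image(\bar A)$. By Lemma \ref{L2}, $\bar A$ is the composite of a split surjection $S^2\to L$ and a split injection $L\to S^2$. Dualizing shows that the dual of $L$ is isomorphic to $\Image(\bar A^T)=L$. So $L$ is free and $\bar A$ represents $1$. Thus statement (4) holds.

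\smallskip\textbf{(3)} Let $(a,b,c)\in Um(R^3)$. Choose an invertible matrix such that
$$\begin{bmatrix}x&y\\ z&w\end{bmatrix}\begin{bmatrix}a&b\\ 0&c\end{bmatrix}=\begin{bmatrix}xa&xb+yc\\ za&zb+wc\end{bmatrix}$$
is symmetric. This product is unimodular and three of its entries lie in $Ra$, so $r:=zb+wc$ is a unit modulo $a$. Modulo $c$ we have $za\equiv xb$, and $aa'+bb'\equiv 1$ for some $a',b'\in R$. For $\lambda:=xa'+zb'$ this gives $(x,z)\equiv\lambda(a,b)\pmod c$. As $(x,z)$ is unimodular, $\lambda$ is a unit modulo $c$. Since $r\equiv\lambda b^2\pmod c$, we get $\bar b^2\in H(a,c)$. By hypothesis every element of $G(a,c)$ is a square in $G(a,c)$, so statement (0) holds.\qed

\section{A complement on lifting determinants}\label{S5}

Part (1) of the next proposition is obtained in \cite{CPV}, Thm.\ 3.2 and \cite{CPV2}, Thm.\ 1.2 by means of smooth algebras. Part (2) is stated in \cite{CPV}, Thm.\ 3.2 for reduced rings, and the general case is left open in \cite{CPV}, Rm.\ 3.3(3). Neither part was needed above. We include them because the correction used for Criterion \ref{CR1} proves part (1) directly, and a similar one proves part (2).

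\begin{proposition}\label{PR1}
Let $R$ be any ring, $A\in Um(\mathbb M_2(R))$ and $\delta:=\det(A)$. For $X\in\mathbb M_2(R)$ put $\Phi(X):=1-\Tr(AX)+\delta\det(X)$.

\medskip\textbf{(1)} The matrix $A$ is congruent modulo $\delta$ to a unimodular matrix of determinant $0$ iff $\Tr(AX)=1$ and $\det(X)=0$ for some $X\in\mathbb M_2(R)$.

\smallskip\textbf{(2)} The matrix $A$ is congruent modulo $\delta$ to a matrix of determinant $0$ iff $\Phi(X)=0$ for some $X\in\mathbb M_2(R)$.
\end{proposition}

\begin{proof}
The matrices congruent to $A$ modulo $\delta$ are those of the form $B=A-\delta X^*$, and for them
$$\det(B)=\delta\,\Phi(X)\quad\text{and}\quad\Tr(BX)=\Tr(AX)-2\delta\det(X).$$
This gives both `if' parts.

Suppose that $B\equiv A\pmod\delta$ is unimodular of determinant $0$. Choose $Y$ with $\Tr(BY)=1$. The matrix $E:=BY$ has trace $1$ and determinant $0$, so $E^2=E$. Hence $\Tr(AYE)\equiv\Tr(E^2)=1\pmod\delta$, say $\Tr(AYE)+v\delta=1$. Then $X:=(Y+vA^*)E$ has determinant $0$ and $\Tr(AX)=1$. This proves (1).

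Suppose that $\det(A-\delta X^*)=0$, so that $\varphi:=\Phi(X)$ satisfies $\delta\varphi=0$. Choose $Y$ with $\Tr(AY)=1$. As $\delta\det(X+\varphi Y)=\delta\det(X)$, we get $\Phi(X+\varphi Y)=\varphi-\varphi\,\Tr(AY)=0$. This proves (2).
\end{proof}

\end{document}
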